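\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\Ad}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OP}{\mathrm{OP}}

\begin{document}

\title{Obstacle problem for parabolic equations with gradient-dependent
nonlinearity and general measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic obstacle problem with two measurable barriers,
arbitrary bounded measure data and a nonlinearity $f(t,x,u,\nabla u)$. The
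function $f$ is monotone in $u$, with no growth restriction, and its
Lipschitz constant in $\nabla u$ may grow like $\ell(|\nabla u|)$. If
$\int_1^\infty\ell(r)r^{-(d+2)/(d+1)}\,dr<\infty$, we prove that the
necessary separation condition on the barriers gives existence, uniqueness,
Lipschitz dependence of the reaction measure on the data and convergence of
the penalization method. If the integral diverges, both existence and
uniqueness fail, for every operator and every domain.
\end{abstract}

\section{Introduction}

Let $D$ be an arbitrary bounded open subset of $\BR^d$, $d\ge2$, and let
$D_T=(0,T]\times D$. We are given measurable barriers
$h_1,h_2:D_T\to[-\infty,+\infty]$, bounded Borel measures $\mu$ on $D_T$ and
$\varphi$ on $D$, and a function $f:D_T\times\BR\times\BR^d\to\BR$. We look
for a function $u$ and a bounded measure $\nu$, the reaction, such that
\begin{equation}\label{eq:problem}
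\left\{\begin{array}{l}
-\frac{\partial u}{\partial t}-A_tu=f_u+\mu+\nu\quad\mbox{in }D_T,\smallskip\\
h_1\le u\le h_2\ \mbox{ a.e.},\qquad \nu\mbox{ is minimal},\smallskip\\
u(T,\cdot)=\varphi,\qquad u(t,\cdot)_{|\partial D}=0.
\end{array}\right.
\end{equation}
Here $f_u=f(\cdot,\cdot,u,\nabla u)$ and
$A_t=\frac12\operatorname{div}(a(t,x)\nabla\,\cdot)$, where $a$ is measurable
and symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$.

For $L^2$ data, irregular barriers were treated by Pierre \cite{P1} in the
linear case and by Klimsiak \cite{K1,K2} for Lipschitz $f$, which may depend
on $\nabla u$. For measure data the basic result is due to Klimsiak and
Rozkosz \cite[Theorem 5.8]{KR}. They prove existence, uniqueness and
convergence of the penalization method when $f$ does not depend on the
gradient, $\varphi\in L^1(D)$, $\mu$ is soft (it charges no set of zero
parabolic capacity), $f$ satisfies a mild growth condition in $u$, and the
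potential of a soft measure lies between the barriers. This was extended in
\cite{K3} to semi-Dirichlet forms, still with no gradient term and with
measures that charge no polar set. Barriers that are not separated are
studied in \cite{K5}, and elliptic problems with measure data in
\cite{DL,K4}. The proofs in \cite{KR} rest on backward stochastic
differential equations with $L^1$ data, whose theory requires strictly
sublinear growth in the gradient variable. We know of no earlier result for
two irregular barriers and measure data that covers even $f_u=|\nabla u|$.

Our aim is to find exactly how much dependence on the gradient problem
(\ref{eq:problem}) allows. Put $q_*=\frac{d+2}{d+1}$. We keep the
monotonicity condition of \cite{KR} and assume that
\[
|f(t,x,y,z)-f(t,x,y,z')|\le\big(b(t,x)+\ell(|z|+|z'|)\big)|z-z'|,
\]
where $\ell$ is nondecreasing and $b$ is in the Lorentz space $L^{d+2,1}$.
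The answer is the condition
\begin{equation}\label{eq:dini}
\int_1^\infty\ell(r)\,r^{-q_*}\,dr<\infty.
\end{equation}
It admits, with either sign, terms that grow like $|z|^q$ with $1\le q<q_*$
or like $|z|^{q_*}(\log|z|)^{-\alpha}$ with $\alpha>1$. For equations without
obstacles and with power nonlinearities, the role of $q_*$ is known from
\cite{BSW,BD,M}. Integral conditions of this type occur for elliptic
equations in \cite{NV}, and coefficients in Lorentz spaces in \cite{DFG}.

The minimality condition of \cite{KR} is expressed through additive
functionals, so it has no meaning for measures that are not soft. We use an
analytic one. Let $G$ be the Green operator, and include $\varphi$ in $\mu$
as the measure $\delta_T\otimes\varphi$. Call $v$ admissible if it is the
potential of a bounded signed measure, $h_1\le v\le h_2$, and
$f(\cdot,\cdot,v,0)$ is integrable. We require that $u=G(f_u+\mu+\nu)$ be
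admissible and that
\[
G|\nu|\le G|\lambda|\quad\mbox{whenever }G(f_u+\mu+\lambda)
\mbox{ is admissible.}
\]
This is a two-sided form of the minimal solutions of \cite{DL}. Its model is
the smallest pair of supermartingales whose difference lies between the
payoffs of a Dynkin game \cite{Bi,KQR}. Under the assumptions of \cite{KR},
it selects the solution constructed there (Corollary \ref{wn:soft}).

Our main result is Theorem \ref{tw:main}. Under (\ref{eq:dini}), problem
(\ref{eq:problem}) has a solution if and only if an admissible function
exists, and the solution is unique. The measures are arbitrary, there is no
smallness assumption, and no growth condition in $u$ is imposed. The solution
satisfies
\[
|u-v|+G|\nu|\le G|\lambda|\quad\mbox{for every admissible }
v=G(f_u+\mu+\lambda),
\]
and $\mu\mapsto\nu$ is Lipschitz in total variation on bounded sets. The
penalized solutions converge, whatever the relative speed of the two
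penalties. If $\mu$ is not soft and $f$ grows fast in $u$, the equation may
be unsolvable even without barriers. In that case $\nu$ also removes the part
of $\mu$ that $f$ cannot carry, as in the theory of reduced measures
\cite{BMP}.

Theorem \ref{tw:sharp} is the converse. If (\ref{eq:dini}) fails, then for
every $D$ and $A_t$ there is a problem with $L^1$ data that has no solution,
and a problem with zero data that has two.

The proof combines Kato's inequality with an a priori estimate obtained by
cutting the solution at a high level that moves in time. The use of high
levels for superlinear gradient terms comes from \cite{GMP,M}. The results of
\cite{KR} are needed only in Corollary \ref{wn:soft}.

\section{Preliminaries}

We write $\MM$ for the bounded signed Borel measures on $D_T$, $\MM^+$ for
the positive ones, $\|\mu\|$ for the total variation norm, and
$\|\mu\|_s=|\mu|((s,T]\times D)$. We regard $L^1=L^1(D_T)$ as a subspace of
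$\MM$. From now on the terminal datum is part of $\mu$. Vague and narrow
convergence refer to test functions in $C_c(D_T)$ and $C_b(D_T)$,
respectively. The Lebesgue measure of $E$ is $|E|$, and inequalities between
functions hold a.e.\ unless stated otherwise. We put $\sgn0=0$,
$T_k(y)=(-k)\vee(y\wedge k)$ for $k\in(0,\infty]$, and
$\WW_q=L^q(0,T;W^{1,q}_0(D))$, where $q$ always denotes a number in
$[1,q_*)$.

\subsection{Potentials}

Let $p_D(s,x,t,y)$ be the Green function of the Cauchy-Dirichlet problem,
equal to zero for $s\ge t$. It is the transition density of the diffusion
associated with $A_t$ and killed on leaving $D$. We recall (see \cite{Ar,FS})
that it satisfies the Chapman-Kolmogorov equation, that its integrals in $x$
and in $y$ are at most one, and that
\[
0\le p_D(s,x,t,y)\le c(t-s)^{-d/2}e^{-|x-y|^2/(c(t-s))}.
\]
Here and below $c$ depends only on $d,\Lambda$. For $s<t$ the function $p_D$
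is a weak solution in each pair of variables, so Nash's interior H\"older
estimate applies to it. Put
\begin{align*}
G\mu(s,x)&=\int_{D_T}p_D(s,x,t,y)\,\mu(dt\,dy),\\
\hat G\eta(t,y)&=\int_{D_T}p_D(s,x,t,y)\eta(s,x)\,ds\,dx.
\end{align*}
For $g\in L^2$, $Gg$ is the weak solution of $-\partial_tu-A_tu=g$ with zero
terminal and lateral values, and $\hat Gg$ solves the adjoint problem.

\begin{lm}\label{lm:est}
{\rm(i)} Let $\mu\in\MM$ and $u=G\mu$. Then $u\in\WW_q$,
$\|u(t,\cdot)\|_{L^1(D)}\le\|\mu\|$, and for $k,r\in(0,\infty)$ we have
$T_k(u)\in L^2(0,T;H^1_0(D))$ and
\begin{equation}\label{eq:energy}
\int_{\{|u|\le k\}}|\nabla u|^2\le ck\|\mu\|,
\end{equation}
\begin{equation}\label{eq:weak}
|\{|u|>k\}|\le(c\|\mu\|/k)^{(d+2)/d},\qquad
|\{|\nabla u|>r\}|\le(c\|\mu\|/r)^{q_*}.
\end{equation}
Moreover, $\int(u\,\partial_t\eta+\frac12a\nabla u\cdot\nabla\eta)
=\int\eta\,d\mu$ for $\eta\in C^\infty_c(D_T)$.

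{\rm(ii)} The operator $G:\MM\to\WW_q$ is compact. If $\mu_n\to\mu$ narrowly,
then $G\mu_n\to G\mu$ in $\WW_q$.
\end{lm}

\begin{proof}
The bound in $L^1(D)$ is immediate. For $\mu\in L^2$ the rest of (i) is
classical (cf.\ \cite{BG}). Testing with $T_k(u)$ bounds
$\sup_t\|T_k(u)(t)\|_2^2+\|\nabla T_k(u)\|_2^2$ by $ck\|\mu\|$. The
Gagliardo-Nirenberg inequality then gives the first estimate in
(\ref{eq:weak}), and the second follows by optimizing $k$ in
\begin{equation}\label{eq:split}
|\{|\nabla u|>r\}|\le|\{|u|>k\}|+ck\|\mu\|r^{-2}.
\end{equation}

The functions $\pi(t,y)=p_D(\cdot,\cdot,t,y)$ are uniformly integrable by the
Gaussian bound. By the H\"older estimate, every sequence of them has an a.e.\
convergent subsequence. So $\pi:D_T\to L^1$ has relatively compact range, and
it is continuous. Since $G\mu=\int\pi\,d\mu$, assertion (ii) holds with $L^1$
in place of $\WW_q$.

Suppose that $\mu_n\in L^2$ are bounded in $\MM$ and $G\mu_n$ converges in
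$L^1$. Applying (\ref{eq:split}) to differences, with small $k$, we see that
the gradients converge in measure. By (\ref{eq:weak}), $G\mu_n$ converges in
$\WW_q$. We obtain (i) by choosing $\mu_n\to\mu$ narrowly with
$\|\mu_n\|\le\|\mu\|$. Then (\ref{eq:split}) holds for all $\mu\in\MM$, and
the same argument gives (ii).
\end{proof}

By (i), $G$ is injective. We put $\PP=G(\MM)$ and $\PP^+=G(\MM^+)$, and write
$\LL u=\mu$ if $u=G\mu$. The values of $u$ for $t>s$ depend only on the
restriction of $\LL u$ to $\{t>s\}$. Hence estimates of $u$ on that set hold
with $\|\LL u\|_s$ in place of $\|\LL u\|$.

Let $G_n$ be the operator with kernel $e^{-n(t-s)}p_D$. For $\alpha\in\MM^+$,
the Chapman-Kolmogorov equation gives
\begin{equation}\label{eq:res}
G(nG_n\alpha)=nG_nG\alpha=\int(1-e^{-n(t-s)})p_D\,d\alpha\nearrow G\alpha
\quad\mbox{everywhere}.
\end{equation}
In particular, an a.e.\ inequality between potentials of positive measures
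holds everywhere.

\subsection{Domination and Kato's inequality}

Since $\partial D$ may be irregular, a limit of potentials of uniformly
bounded measures need not be a potential. Domination prevents this.

\begin{lm}\label{lm:dom}
{\rm(i)} If $\alpha,\beta\in\MM^+$ and $G\alpha\le G\beta$, then
$\|\alpha\|_s\le\|\beta\|_s$ for all $s\ge0$.

{\rm(ii)} Let $\rho\in\MM^+$, let $g_n\ge0$ be uniformly integrable, and let
$\mu_n\in\MM$ satisfy $G|\mu_n|\le G(\rho+g_n)$. Then there is $\mu\in\MM$
such that, along a subsequence, $\mu_n\to\mu$ vaguely and $G\mu_n\to G\mu$ in
$\WW_q$. In particular, if $P_n\in\PP^+$, $P_n\le G(\rho+g_n)$ and $P_n\to P$
in $L^1$, then $P\in\PP^+$.
\end{lm}

\begin{proof}
The operator $\hat G$ is the potential operator of the dual space-time
diffusion, which runs backward in time and is killed on leaving $D_T$. Let
$(\hat P_r)$ be its semigroup and $\hat\zeta\le T$ its lifetime. A bounded
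function $\psi$ that is excessive for this process is the increasing limit of
$\hat G\eta_j$, where $\eta_j=j(\psi-\hat P_{1/j}\psi)\ge0$. By Fubini's
theorem,
\begin{equation}\label{eq:dom}
G\alpha\le G\beta\quad\Longrightarrow\quad
\int\psi\,d\alpha\le\int\psi\,d\beta.
\end{equation}
The choice $\psi=\ind_{\{t>s\}}$ gives (i).

By (i), $\{\mu_n\}$ is bounded, so we may assume that $\mu_n\to\mu$ vaguely.
Let $K_i=[1/i,T]\times\{x:\operatorname{dist}(x,D^c)\ge1/i\}$, let $\tau_i$
be the hitting time of $D_T\setminus K_i$, and let
$\psi_i=\hat E_\cdot(\hat\zeta-\tau_i)^+$. This function is excessive
\cite[Section II.2]{BlG} and equals $\hat G1$ outside $K_i$. By continuity of
paths, it decreases to zero everywhere as $i\to\infty$. By (\ref{eq:dom}),
\[
\|G(\ind_{K_i^c}|\mu_n|)\|\le\int\psi_i\,d|\mu_n|
\le\int\psi_i\,d\rho+\int\psi_ig_n,
\]
and the right-hand side tends to zero uniformly in $n$. On the other hand,
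$G(\chi\mu_n)\to G(\chi\mu)$ for $\chi\in C_c(D_T)$ by Lemma \ref{lm:est}.
Hence $G\mu_n\to G\mu$ in $L^1$, and by compactness in $\WW_q$.
\end{proof}

\begin{lm}\label{lm:kato}
Let $w=G(\mu+g)$ with $\mu\in\MM$ and $g\in L^1$, and let $\xi\in C^1([0,T])$
be nonnegative. Then $(w-\xi)^+$ and $|w|$ belong to $\PP$, and
\[
\LL(w-\xi)^+\le\mu^++\ind_{\{w>\xi\}}(g+\xi'),\qquad
\LL|w|\le|\mu|+\sgn(w)g.
\]
In particular, $\PP$ is a lattice.
\end{lm}

\begin{proof}
Let $\Phi\in C^2(\BR)$ be convex and zero on $(-\infty,0]$, with $\Phi'\le1$
and $\Phi''$ bounded. We claim that if $\alpha,\beta\in\MM^+$ and
$w=G(\alpha-\beta+g)$, then
\[
P:=G\big(\alpha+\Phi'(w-\xi)(g+\xi')\big)-\Phi(w-\xi)\in\PP^+.
\]
If $\alpha,\beta,g\in L^2$, test the equation for $w$ with
$\Phi'(w-\xi)\hat G\eta$, where $\eta\in L^\infty$, and use the equation for
$\hat G\eta$. This gives
\[
\Phi(w-\xi)=G\Big(\Phi'(w-\xi)(\alpha-\beta+g+\xi')
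-\tfrac12\Phi''(w-\xi)\,a\nabla w\cdot\nabla w\Big),
\]
which proves the claim in this case. We always have
$P\le G(\alpha+|g|+|\xi'|)$. Lemma \ref{lm:dom}(ii) therefore extends the
claim first to $\alpha,\beta,g\in L^1$, by approximation in $L^1$, and then
to measures, by the approximation $nG_n\alpha$, $nG_n\beta$ and
(\ref{eq:res}). The same lemma allows us to let
$\Phi'\nearrow\ind_{(0,\infty)}$. With $\alpha=\mu^+$ and $\beta=\mu^-$ we
get the first inequality. The second follows by applying it to $w$ and $-w$
with $\xi=0$.
\end{proof}

\section{Cauchy-Dirichlet problem}

Let $b^*$ denote the decreasing rearrangement of $b$. In this section and the
next we assume the following, for a.e.\ $(t,x)$ and all $y,y',z,z'$.
\begin{enumerate}
\item[(H1)] $f$ is measurable in $(t,x)$ and continuous in $(y,z)$.
\item[(H2)] $|f(t,x,y,z)-f(t,x,y,z')|\le(b(t,x)+\ell(|z|+|z'|))|z-z'|$, where
$\ell:[0,\infty)\to[0,\infty)$ is nondecreasing and $b\ge0$ is in
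$L^{d+2,1}(D_T)$, that is, $\int_0^\infty b^*(s)s^{-1/q_*}\,ds<\infty$.
\item[(H3)] $(f(t,x,y,z)-f(t,x,y',z))(y-y')\le\kappa|y-y'|^2$ for some
$\kappa\ge0$.
\item[(H4)] $I(R):=\int_R^\infty\ell(r)r^{-q_*}\,dr<\infty$ for $R>0$.
\end{enumerate}
Put $\gamma(r)=r\ell(r)$. Constants may depend on
$d,\Lambda,T,D,\kappa,b,\ell$ without mention.

\subsection{A priori estimates}

\begin{lm}\label{lm:int}
For $M>0$ there is a finite nondecreasing function $\omega_M$ with
$\omega_M(0+)=0$ and the following property. If $u_1,u_2\in\PP$,
$\|\LL u_i\|\le M$ and $B=b+\ell(|\nabla u_1|+|\nabla u_2|)$, then for
$w\in\PP$ and measurable $E\subset D_T$,
\begin{equation}\label{eq:omega}
\int_E(\kappa|w|+B|\nabla w|)\le\omega_M(|E|)\,\|\LL w\|.
\end{equation}
Moreover, there is $c_1$ such that for $w\in\PP$ and $R>0$,
\begin{equation}\label{eq:tail}
\int_{\{2|\nabla w|>R\}}\gamma(2|\nabla w|)\le c_1I(R)\|\LL w\|^{q_*}.
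\end{equation}
\end{lm}

\begin{proof}
For $N,\delta>0$, the substitution $r=Ns^{-1/q_*}$ gives
\begin{equation}\label{eq:subst}
\int_0^\delta\gamma(Ns^{-1/q_*})\,ds=q_*N^{q_*}I(N\delta^{-1/q_*}).
\end{equation}
By (\ref{eq:weak}), $|\nabla w|^*(s)\le c\|\LL w\|s^{-1/q_*}$. So
(\ref{eq:tail}) follows from (\ref{eq:subst}) with $N=2c\|\LL w\|$ and
$\delta=(N/R)^{q_*}$. By the Hardy-Littlewood inequality, the left-hand side
of (\ref{eq:omega}) is at most
\[
c\|\LL w\|\int_0^{|E|}\Big(\kappa s^{-d/(d+2)}
+\big(b^*(s)+\ell(4cMs^{-1/q_*})\big)s^{-1/q_*}\Big)\,ds.
\]
This integral converges by (H2) and (\ref{eq:subst}).
\end{proof}

\begin{lm}\label{lm:lin}
Let $M,B$ be as in Lemma \ref{lm:int}. If $0\le W\in\PP$, $\rho\in\MM^+$ and
$\LL W\le\rho+\kappa W+B|\nabla W|$, then $\|\LL W\|_s\le C(M)\|\rho\|_s$ for
all $s\ge0$.
\end{lm}

\begin{proof}
Let $\sigma=\LL W$. Since $W\ge0$, Lemma \ref{lm:dom}(i) gives
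$\|\sigma\|_s\le2\|\sigma^+\|_s$. Choose $\delta>0$ with
$\omega_M(\delta|D|)\le1/4$, and apply (\ref{eq:omega}) on
$\{s<t\le s+\delta\}$ and on $\{t>s+\delta\}$. We get
\[
\|\sigma\|_s\le2\|\rho\|_s+\tfrac12\|\sigma\|_s
+2\omega_M(|D_T|)\|\sigma\|_{s+\delta}.
\]
As $\|\sigma\|_s=0$ for $s\ge T$, finitely many iterations finish the proof.
\end{proof}

The next lemma is the reason why no smallness of the data is needed.

\begin{lm}\label{lm:nonlin}
Let $0\le W\in\PP$, $\rho\in\MM^+$, $\|\rho\|\le N$ and
\[
\LL W\le\rho+\kappa W+b|\nabla W|+\gamma(2|\nabla W|).
\]
Then $\|\LL W\|\le C(N)$.
\end{lm}

\begin{proof}
All the terms are integrable by Lemma \ref{lm:int}. Lemma \ref{lm:lin} holds
in particular with $b$ in place of $B$; let $C_0$ be its constant. Choose $R$
so large that
\begin{equation}\label{eq:R}
c_1I(R)\big(C_0(N+1)\big)^{q_*}<1.
\end{equation}
Let $\xi$ solve $-\xi'=\kappa\xi+\gamma(R)$, $\xi(T)=0$, and put
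$V=(W-\xi)^+$. By Lemma \ref{lm:kato},
\[
\LL V\le\rho+e+\kappa V+b|\nabla V|,\qquad
e=\ind_{\{2|\nabla V|>R\}}\gamma(2|\nabla V|).
\]
By (\ref{eq:tail}) and Lemma \ref{lm:lin}, for every $s\in[0,T]$,
\[
\|e\|_s\le c_1I(R)\|\LL V\|_s^{q_*}
\le c_1I(R)\big(C_0(N+\|e\|_s)\big)^{q_*}.
\]
In view of (\ref{eq:R}), $\|e\|_s$ never equals $1$. It is continuous in $s$
and vanishes at $T$, so $\|e\|<1$. Hence
\[
\int_{\{W>\xi\}}\gamma(2|\nabla W|)\le1+\gamma(R)|D_T|.
\]

Since $\ell$ is nondecreasing, $\gamma(r)\le(q_*-1)I(r)r^{q_*}$. As $q_*<2$,
it follows that $\gamma(2r)\le\varepsilon r^2+C_\varepsilon$ for every
$\varepsilon>0$. We use this and (\ref{eq:energy}) on
$\{W\le\xi\}\subset\{W\le\xi(0)\}$, and apply Lemma \ref{lm:lin} to $W$:
\[
\|\LL W\|\le C_0\Big(N+1+(\gamma(R)+C_\varepsilon)|D_T|
+c\varepsilon\xi(0)\|\LL W\|\Big).
\]
For small $\varepsilon$ the last term is absorbed.
\end{proof}

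\subsection{Penalized equations}

Write $f=f^0+H$, where $f^0(t,x,y)=f(t,x,y,0)-\kappa y$. Then $f^0$ is
nonincreasing in $y$, and
\begin{equation}\label{eq:H}
|H(t,x,y,z)|\le\kappa|y|+b(t,x)|z|+\gamma(|z|).
\end{equation}
We define $f^0_u$ and $H_u$ in the same way as $f_u$. By Lemma \ref{lm:int},
the family $\{H_u:\|\LL u\|\le M\}$ is uniformly integrable. The set of
admissible functions is
\[
\Ad=\Ad(h_1,h_2)=\{v\in\PP:\ h_1\le v\le h_2,\ f(\cdot,\cdot,v,0)\in L^1\}.
\]
The last condition is equivalent to $f^0_v\in L^1$, and to $f_v\in L^1$.

Assume that $\Ad\neq\emptyset$. For $n,m\in\mathbb N$ and $k\in(0,\infty]$,
consider the equation
\begin{equation}\label{eq:pen}
\LL u=\mu+H_u+T_k(f^0_u)+\beta(u),\qquad
\beta(y)=n(y-h_1)^--m(y-h_2)^+.
\end{equation}
Its solutions are sought among $u\in\PP$ with $T_k(f^0_u)\in L^1$. For
$k=\infty$ this is the usual penalized equation $\LL u=\mu+f_u+\beta(u)$.
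Note that $|\beta(u)|\le(n+m)|u-v|$ for $v\in\Ad$.

\begin{stw}\label{stw:pen}
Let $\mu\in\MM$, $v\in\Ad$ and $\rho=|\mu|+|\LL v|+|f^0_v|$. Every solution
of {\rm(\ref{eq:pen})} satisfies
\[
\|\LL u\|+\|T_k(f^0_u)\|+\|\beta(u)\|\le C,\qquad
G|\LL u|\le2G(\rho+|H_u|),
\]
where $C$ depends on a bound for $\|\rho\|$ but not on $k,n,m$. If
$k<\infty$, a solution exists.
\end{stw}

\begin{proof}
We prove the estimates for the more general equation
\[
\LL u=\mu+\theta\big(H_u+T_k(f^0_u)+\beta(u)\big),\qquad\theta\in[0,1].
\]
Let $w=u-v$ and $e=(T_k(f^0_u)-T_k(f^0_v))+\beta(u)$. Both terms of $e$ are
$\le0$ where $w\ge0$ and $\ge0$ where $w\le0$. Therefore
\[
-\sgn(w)e=|e|=|T_k(f^0_u)-T_k(f^0_v)|+|\beta(u)|,
\]
and Lemma \ref{lm:kato} gives
\begin{equation}\label{eq:basic}
\LL|w|+\theta|e|\le\rho+|H_u|.
\end{equation}
By (\ref{eq:H}), $|H_u|\le J(w)+J(v)$, where
$J(w)=\kappa|w|+b|\nabla w|+\gamma(2|\nabla w|)=J(|w|)$. Lemma
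\ref{lm:nonlin} now bounds $\|\LL|w|\|$, and Lemma \ref{lm:int} bounds
$\|H_u\|$. From (\ref{eq:basic}) we also get
$\theta G|e|\le G(\rho+|H_u|)$, so Lemma \ref{lm:dom}(i) bounds
$\theta\|e\|$. For $\theta=1$ this proves both estimates.

Let $k<\infty$. For $g\in L^1$ put $Sg=H_u+T_k(f^0_u)+\beta(u)$, where
$u=G(\mu+g)$. The map $S$ sends bounded sets to uniformly integrable sets. By
Lemma \ref{lm:est}(ii), (H1) and Vitali's theorem, it is continuous and
compact on $L^1$. We have just shown that the solutions of $g=\theta Sg$ are
bounded uniformly in $\theta$. By the Leray-Schauder theorem, $S$ has a fixed
point.
\end{proof}

\section{Obstacle problem}

\begin{df}
Let $\mu\in\MM$. A pair $(u,\nu)$ is a solution of $\OP(f,\mu,h_1,h_2)$ if
\begin{enumerate}
\item[(a)] $u\in\Ad(h_1,h_2)$, $f_u\in L^1$ and $\nu\in\MM$,
\item[(b)] $u=G(f_u+\mu+\nu)$,
\item[(c)] $G|\nu|\le G|\LL v-f_u-\mu|$ for every $v\in\Ad(h_1,h_2)$.
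\end{enumerate}
\end{df}

\begin{uw}\label{uw:freeze}
Let $(u,\nu)$ be a solution, and let $v_1\le u\le v_2$ with $v_1,v_2\in\Ad$.
Since $f^0$ is monotone, every element of $\PP$ between $v_1$ and $v_2$
belongs to $\Ad$. Hence $(u,\nu)$ also solves the linear problem
$\OP(0,f_u+\mu,v_1,v_2)$.
\end{uw}

We begin by showing that limit points of the penalized solutions solve the
problem and satisfy a stronger form of (c).

\begin{stw}\label{stw:limit}
Let $\Ad\ne\emptyset$ and $\mu\in\MM$. Let $u_j$ solve {\rm(\ref{eq:pen})}
with parameters $k_j,n_j,m_j\to\infty$, where $k_j=\infty$ is allowed. Then
there is a solution $(u,\nu)$ of $\OP(f,\mu,h_1,h_2)$ such that, along a
subsequence, $u_j\to u$ in $\WW_q$ and $\LL u_j\to\LL u$ vaguely. Moreover,
\begin{equation}\label{eq:least}
|u-v|+G|\nu|\le G|\LL v-f_u-\mu|,\qquad v\in\Ad.
\end{equation}
\end{stw}

\begin{proof}
By Proposition \ref{stw:pen}, the functions $H_{u_j}$ are uniformly
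integrable and Lemma \ref{lm:dom}(ii) applies to $\LL u_j$. It gives the
stated convergence to some $u\in\PP$. We may assume that $u_j$ and
$\nabla u_j$ also converge a.e. By Fatou's lemma, $f^0_u\in L^1$. Since
$\|(u_j-h_1)^-\|\le C/n_j$ and $\|(u_j-h_2)^+\|\le C/m_j$, we have $u\in\Ad$.

Put $\nu=\LL u-f_u-\mu$. Let $\nu_j$ be the penalty term in the equation for
$u_j$, and let
\[
F_j=H_{u_j}+T_{k_j}(f^0_{u_j}),\qquad
\tilde\nu_j=\nu_j+F_j-f_u=\LL u_j-f_u-\mu.
\]
Then $F_j\to f_u$ a.e.\ and $\tilde\nu_j\to\nu$ vaguely. Fix $v\in\Ad$, and
put
\[
\lambda=\LL v-f_u-\mu,\qquad
\varepsilon_j=\ind_{\{u_j\ge v\}}\tilde\nu_j^+
+\ind_{\{u_j\le v\}}\tilde\nu_j^-.
\]
On $\{u_j\ge v\}$ we have $\nu_j\le0$ and $f^0_{u_j}\le f^0_v$, and on
$\{u_j\le v\}$ the reverse inequalities hold. Consequently,
\[
\varepsilon_j\le|F_j-f_u|,\qquad
\varepsilon_j\le|H_{u_j}|+|f^0_v|+|f_u|.
\]
By Vitali's theorem, $\varepsilon_j\to0$ in $L^1$. Now
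$\LL(u_j-v)=-\lambda+\tilde\nu_j$ and
$\sgn(u_j-v)\tilde\nu_j\le-|\tilde\nu_j|+2\varepsilon_j$. By Lemma
\ref{lm:kato},
\begin{equation}\label{eq:leastj}
|u_j-v|+G|\tilde\nu_j|\le G(|\lambda|+2\varepsilon_j).
\end{equation}
Multiply this by a bounded $\eta\ge0$ and integrate. As $\hat G\eta$ is
nonnegative and continuous,
$\int\hat G\eta\,d|\nu|\le\liminf_j\int\hat G\eta\,|\tilde\nu_j|$. This gives
(\ref{eq:least}), and hence (c).
\end{proof}

Comparison and uniqueness will be reduced to the linear case.

\begin{lm}\label{lm:linear}
For $i=1,2$ let $(u_i,\nu_i)$ solve $\OP(0,\mu_i+g_i,h^i_1,h^i_2)$, where
$\mu_i\in\MM$ and $g_i\in L^1$. Put $w=u_1-u_2$ and $g=g_1-g_2$.

{\rm(i)} If $h^1_1\le h^2_1$ and $h^1_2\le h^2_2$, then
$\LL w^+\le(\mu_1-\mu_2)^++\ind_{\{w>0\}}g+\ind_{\{w=0\}}g^+$.

{\rm(ii)} If the two pairs of barriers coincide, then
$\|\nu_1-\nu_2\|\le\|\mu_1-\mu_2+g\|$.
\end{lm}

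\begin{proof}
A problem with $f=0$ has at most one solution. Indeed, let $(u,\nu)$ be the
solution from Proposition \ref{stw:limit} and $(u',\nu')$ any other. By
(\ref{eq:least}) and (c),
\[
|u-u'|+G|\nu|\le G|\nu'|\le G|\nu|,
\]
so $u=u'$ and $\nu=\nu'$. Let $u_i^n$ solve the penalized equation for the
$i$-th problem with $m=n$, and let $\nu_i^n$ be its penalty term. By
uniqueness and Proposition \ref{stw:limit}, along a subsequence,
$w_n=u_1^n-u_2^n\to w$ in $L^1$ and a.e., and
$e_n=\nu_1^n-\nu_2^n\to\nu_1-\nu_2$ vaguely.

(i) The penalty is nonincreasing in $y$ and nondecreasing in the barriers, so
$e_n\le0$ on $\{w_n>0\}$. Let $\bar g=\ind_{\{w>0\}}g+\ind_{\{w=0\}}g^+$ and
$\bar g_n=\bar g\vee(\ind_{\{w_n>0\}}g)$. Then $|\bar g_n|\le|g|$ and
$\bar g_n\to\bar g$ a.e. By Lemma \ref{lm:kato},
\[
G\big((\mu_1-\mu_2)^++\bar g_n\big)-w_n^+\in\PP^+.
\]
We pass to the limit by Lemma \ref{lm:dom}(ii).

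(ii) Now $\sgn(w_n)e_n=-|e_n|$. Lemma \ref{lm:kato} gives
$G|e_n|\le G|\mu_1-\mu_2+g|$, and the assertion follows from Lemma
\ref{lm:dom}(i).
\end{proof}

\begin{stw}\label{stw:comp}
For $i=1,2$ let $(u_i,\nu_i)$ solve $\OP(f,\mu_i+g_i,h^i_1,h^i_2)$, where
$\mu_i\in\MM$ and $g_i\in L^1$.

{\rm(i)} If $\mu_1\le\mu_2$, $h^1_1\le h^2_1$, $h^1_2\le h^2_2$, and
$g_1\le g_2$ on $\{u_1\ge u_2\}$, then $u_1\le u_2$.

{\rm(ii)} If the barriers coincide, $g_1=g_2=0$ and $\|\LL u_i\|\le M$, then
\[
\|\nu_1-\nu_2\|+\|f_{u_1}-f_{u_2}\|\le C(M)\|\mu_1-\mu_2\|.
\]
\end{stw}

\begin{proof}
Put $w=u_1-u_2$, $F=f_{u_1}-f_{u_2}$ and $Q=\kappa|w|+B|\nabla w|$, where
$B=b+\ell(|\nabla u_1|+|\nabla u_2|)$. By (H2) and (H3), $\sgn(w)F\le Q$. On
$\{w=0\}$ we have $\nabla w=0$, and hence $F=0$. In both cases,
$u_1\wedge u_2\in\Ad(h^1_1,h^1_2)$ and $u_1\vee u_2\in\Ad(h^2_1,h^2_2)$.

(i) By Remark \ref{uw:freeze}, $u_1$ solves a linear problem with barriers
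$(u_1\wedge u_2,u_1)$, and $u_2$ solves one with barriers
$(u_2,u_1\vee u_2)$. These pairs are ordered. Lemma \ref{lm:linear}(i),
applied with $f_{u_i}+g_i$ in place of $g_i$, gives
\[
\LL w^+\le\ind_{\{w>0\}}F\le\kappa w^++B|\nabla w^+|.
\]
By Lemma \ref{lm:lin}, $w^+=0$.

(ii) Both pairs solve linear problems with barriers
$(u_1\wedge u_2,u_1\vee u_2)$. Applying Lemma \ref{lm:linear}(i) to $w$ and
$-w$, we get
\begin{equation}\label{eq:diff}
\LL|w|\le|\mu_1-\mu_2|+\sgn(w)F.
\end{equation}
Lemmas \ref{lm:lin} and \ref{lm:int} give $\|Q\|\le C(M)\|\mu_1-\mu_2\|$.
Since $\sgn(w)F\le2Q-|F|$, inequality (\ref{eq:diff}) also gives
$G|F|\le G(|\mu_1-\mu_2|+2Q)$. So $\|F\|\le C(M)\|\mu_1-\mu_2\|$. Finally,
$\|\nu_1-\nu_2\|\le\|\mu_1-\mu_2\|+\|F\|$ by Lemma \ref{lm:linear}(ii).
\end{proof}

We can now prove the main theorem.

\begin{tw}\label{tw:main}
Assume {\rm(H1)--(H4)}. Let $h_1,h_2$ be measurable and let $\mu\in\MM$. Then
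$\OP(f,\mu,h_1,h_2)$ has a solution if and only if
$\Ad(h_1,h_2)\ne\emptyset$. In that case the following assertions hold.
\begin{enumerate}
\item[\rm(i)] The solution $(u,\nu)$ is unique and satisfies
{\rm(\ref{eq:least})}. Moreover, $u\in L^q(0,T;W^{1,q}_0(D))$ for
$q\in[1,q_*)$, and $T_k(u)\in L^2(0,T;H^1_0(D))$ for $k\in(0,\infty)$.
\item[\rm(ii)] The function $u$ is nondecreasing in $\mu,h_1,h_2$. For fixed
$f,h_1,h_2$ and every $N$ there is $C$ such that, if
$\|\mu_1\|,\|\mu_2\|\le N$, the corresponding solutions satisfy
\[
\|u_1-u_2\|_{\WW_q}+\|f_{u_1}-f_{u_2}\|+\|\nu_1-\nu_2\|
\le C\|\mu_1-\mu_2\|.
\]
\item[\rm(iii)] If $u_j$ solves {\rm(\ref{eq:pen})} with
$k_j,n_j,m_j\to\infty$, then $u_j\to u$ in $\WW_q$. If $k_j=\infty$ for all
$j$, then also $f_{u_j}\to f_u$ in $L^1$ and
\[
n_j(u_j-h_1)^-\to\nu^+,\qquad m_j(u_j-h_2)^+\to\nu^-\qquad\mbox{narrowly}.
\]
\end{enumerate}
\end{tw}

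\begin{proof}
Necessity is part of the definition. Sufficiency follows from Propositions
\ref{stw:pen} and \ref{stw:limit}, and uniqueness from Proposition
\ref{stw:comp}(i). So the solution is the one constructed in Proposition
\ref{stw:limit}. With Lemma \ref{lm:est}, this gives (i) and the convergence
of the whole sequence in (iii). It also shows that $\|\LL u\|$ obeys the
bound of Proposition \ref{stw:pen}. Hence (ii) follows from Proposition
\ref{stw:comp} and Lemma \ref{lm:est}.

Let $k_j=\infty$, and let $\nu_j$ be the penalty term. Then $(u_j,0)$ solves
$\OP(f,\mu+\nu_j,-\infty,+\infty)$. Let $\overline u$ and $\underline u$ be
the solutions with datum $\mu$ and barriers $(h_1,+\infty)$ and
$(-\infty,h_2)$, respectively. We have $\nu_j\le0$ on
$\{u_j\ge\overline u\}$ and $\nu_j\ge0$ on $\{u_j\le\underline u\}$. By
Proposition \ref{stw:comp}(i), $\underline u\le u_j\le\overline u$. Thus
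$f^0_{\overline u}\le f^0_{u_j}\le f^0_{\underline u}$, and
$\delta_j:=|f_{u_j}-f_u|\to0$ in $L^1$ by Vitali's theorem. In particular,
$\nu_j\to\nu$ vaguely.

Inequality (\ref{eq:leastj}) holds for every $j$, with
$\varepsilon_j\le\delta_j$. For $v=u$ it gives
\begin{equation}\label{eq:nuj}
G|\nu_j|\le G(|\nu|+3\delta_j),
\end{equation}
so $\limsup_j\|\nu_j\|\le\|\nu\|$. If $(\alpha_1,\alpha_2)$ is a vague limit
point of $(\nu_j^+,\nu_j^-)$, then $\alpha_1-\alpha_2=\nu$ and
$\|\alpha_1\|+\|\alpha_2\|\le\|\nu\|$. This forces $\alpha_1=\nu^+$ and
$\alpha_2=\nu^-$. No mass is lost, so the convergence is narrow.
\end{proof}

\begin{uw}
If $|f(t,x,y,0)|\le g(t,x)+C|y|^p$ with $g\in L^1$ and $p<\frac{d+2}d$, then
$\Ad$ consists of all elements of $\PP$ between the barriers. For faster
growth the integrability condition is a further constraint. When there are no
barriers, uniqueness shows that $\nu=0$ if and only if the equation
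$\LL u=f_u+\mu$ is solvable. Otherwise $\mu+\nu$ is the datum produced by
truncating the absorption, as in \cite{BMP}.
\end{uw}

We finish with soft data. Besides (H1) and (H3), the assumptions of
\cite[Theorem 5.8]{KR} read as follows in our notation.
\begin{enumerate}
\item[(S)] $\mu=\delta_T\otimes\varphi+\mu_0$ with $\varphi\in L^1(D)$ and
soft $\mu_0\in\MM$; $f(\cdot,\cdot,0,0)\in L^1$;
$\sup_{|y|\le r}|f(\cdot,\cdot,y,0)|$ is quasi-integrable for every $r$; and
$\LL v$ is soft for some $v\in\Ad$.
\end{enumerate}
Quasi-integrable means integrable along almost every path of the space-time
diffusion $\mathbf X$, for quasi-every (q.e.) starting point. This holds for
all functions in $L^1$.

A solution in the sense of \cite{KR} will be called probabilistic. It is a
pair satisfying (a), with $\nu$ soft, for which (b) holds q.e.\ and
\[
\int(u-h_1^*)(\mathbf X)_{t-}\,dA^{\nu^+}_t
=\int(h_2^*-u)(\mathbf X)_{t-}\,dA^{\nu^-}_t=0
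\]
almost surely for q.e.\ starting point, whenever $h_1^*,h_2^*$ are
quasi-c\`adl\`ag and $h_1\le h_1^*\le u\le h_2^*\le h_2$. Here $A^{\nu^\pm}$
are the additive functionals associated with $\nu^\pm$.

Suppose that $f$ does not depend on $z$ and (S) holds. Then by
\cite[Theorems 4.5, 5.8 and Corollary 5.4]{KR}, the equation $\LL u=f_u+\mu$
is solvable, there is a unique probabilistic solution, and it is the limit of
the solutions of (\ref{eq:pen}) with $k=\infty$ and $m=n\to\infty$. (The
upper penalty printed in \cite[Theorem 5.8(iii)]{KR} is to be read as
$-n(u_n-h_2)^+$.) These results extend to $f$ depending on the gradient.

\begin{wn}\label{wn:soft}
Assume {\rm(H1)--(H4)} and {\rm(S)}.
\begin{enumerate}
\item[\rm(i)] The solution of Theorem \ref{tw:main} is the unique
probabilistic solution. In particular, $\nu$ is soft, $u$ is a renormalized
solution of the equation in {\rm(\ref{eq:problem})}, and the regularity
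assertions of \cite[Theorem 5.8(i),(ii)]{KR} hold.
\item[\rm(ii)] Equation {\rm(\ref{eq:pen})} with $k=\infty$ has a unique
solution $u_{n,m}$, and $u_{n,m}\to u$ q.e.\ as $n,m\to\infty$.
\end{enumerate}
\end{wn}

\begin{proof}
(i) If $f$ does not depend on $z$, the two solutions are limits of the same
sequence, so they coincide. In general, for $w\in\PP$ let
$f[w](t,x,y)=f(t,x,y,\nabla w(t,x))$. By Lemma \ref{lm:int},
$|f[w](t,x,y)-f(t,x,y,0)|$ is bounded by an integrable function of $(t,x)$.
So $f[w]$ satisfies (S) and has the same admissible set as $f$. In either
sense, $(u,\nu)$ is a solution for $f$ if and only if it is a solution for
$f[u]$. This proves (i).

(ii) Let $(w,\sigma)$ solve the problem without barriers for $F=f+\beta$. The
function $F[w]$ satisfies (S), so the equation $\LL w'=F[w]_{w'}+\mu$ has a
solution. Both $(w',0)$ and $(w,\sigma)$ solve the problem without barriers
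for $F[w]$. Hence $\sigma=0$, and $u_{n,m}=w$ solves (\ref{eq:pen}). By
Proposition \ref{stw:comp}(i), with the penalty terms as $g_i$, this solution
is unique, nondecreasing in $n$ and nonincreasing in $m$.

Potentials of bounded soft measures are finite q.e.\ \cite[Lemma 2.2]{KR}. We
use them as versions of $u$ and $u_{n,m}$; by (\ref{eq:res}), the
monotonicity then holds q.e. Let $n_j,m_j\to\infty$, and use the notation of
the proof of Theorem \ref{tw:main}. Along a subsequence,
$\sum_j\|\delta_j\|<\infty$, so $G\delta_j\to0$ q.e. Inequality
(\ref{eq:nuj}) holds everywhere. Since $p_D$ is lower semicontinuous in
$(t,y)$, we also have $\liminf_jG\nu_j^\pm\ge G\nu^\pm$ everywhere. Hence
$G\nu_j^\pm\to G\nu^\pm$ and $u_j\to u$ q.e.\ along the subsequence.

It follows that $u_{n,m}\to u$ in $\alpha$-measure for every soft
$\alpha\in\MM^+$. So the monotone sequences $\overline u_m=\lim_nu_{n,m}$ and
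$\underline u_n=\lim_mu_{n,m}$ converge to $u$ in $\alpha$-measure, and
therefore $\alpha$-a.e. A Borel set of positive capacity carries a nonzero
soft measure in $\MM^+$, namely the capacitary measure of a compact subset
\cite{P2}. Thus both sequences converge q.e. It remains to note that
$\underline u_n\le u_{n,m}\le\overline u_m$.
\end{proof}

\section{Necessity of the integral condition}

We now drop (H4). The definitions of $\Ad$ and of a solution are unchanged.
We may assume that $0\in D$, and we write $B_r$ for the ball of radius $r$
centered at $0$. By the near-diagonal lower bound for the Green function of a
ball (\cite{Ar}, \cite[Section 5]{FS}), there is $c_0=c_0(d,\Lambda)\in(0,1]$
such that, if $\tau<T$ and $B_{2\sqrt\tau}\subset D$, then
\begin{equation}\label{eq:lower}
\int_{B_{\sqrt\tau}}p_D(T-\tau,x,t,y)\,dx\ge c_0,\qquad
T-\tau/2\le t\le T,\quad|y|\le\sqrt\tau.
\end{equation}
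Functions on $D$ are extended by zero to $\BR^d$.

\begin{lm}\label{lm:grad}
For $\alpha\in(0,1]$ there are $K_\alpha\ge2$ and $c_\alpha>0$ with the
following property. If $0\le w\in W^{1,1}(\BR^d)$, $\int w\le M$ and
$\int_{B_{\sqrt\tau}}w\ge\alpha M$, then the mean of $|\nabla w|$ over
$B_{K_\alpha\sqrt\tau}$ is at least $2c_\alpha M\tau^{-(d+1)/2}$.
\end{lm}

\begin{proof}
Let $K_\alpha=1+(2/\alpha)^{1/d}$. The mean of
$\int_{B_{\sqrt\tau}}w(x+h)\,dx$ over $|h|<(K_\alpha-1)\sqrt\tau$ is at most
$\alpha M/2$. So for some such $h$,
\[
\frac{\alpha M}2\le\int_{B_{\sqrt\tau}}|w(x)-w(x+h)|\,dx
\le K_\alpha\sqrt\tau\int_{B_{K_\alpha\sqrt\tau}}|\nabla w|.\qedhere
\]
\end{proof}

For the Laplacian and powers larger than $q_*$, nonexistence and
nonuniqueness go back to \cite{BSW}. The proof of (i) below follows the idea,
used there, of comparing with the solution of the linear equation.

\begin{tw}\label{tw:sharp}
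Let $\ell\ge0$ be nondecreasing with
$\int_1^\infty\ell(r)r^{-q_*}\,dr=\infty$, and let $h_1\le0$,
$h_2\equiv+\infty$. Each of the following occurs for some $f$ that satisfies
{\rm(H1)--(H3)} with $b=0$, $\kappa=0$ and vanishes at $z=0$ (so that
$0\in\Ad$).
\begin{enumerate}
\item[\rm(i)] For some nonnegative $\varphi\in L^1(D)$,
$\OP(f,\delta_T\otimes\varphi,h_1,h_2)$ has no solution.
\item[\rm(ii)] $\OP(f,0,h_1,h_2)$ has two different solutions.
\end{enumerate}
\end{tw}

\begin{proof}
We may replace $\ell(r)$ by $\ell(r)\wedge r^{q_*-1}$. The integral still
diverges: either $\ell$ is unchanged for large $r$, or
$\ell(r_j)\ge r_j^{q_*-1}$ for some $r_j\to\infty$, and then each interval
$[r_j,2r_j]$ contributes at least $2^{-q_*}$. Put $\Psi(r)=\int_0^r\ell$.
This function is convex, $\frac r2\ell(\frac r2)\le\Psi(r)\le r^{q_*}$, and
$\Psi(|z|)$ satisfies (H2). A change of variables shows that for all
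$\varepsilon,\tau_0>0$,
\begin{equation}\label{eq:div}
\int_0^{\tau_0}\tau^{d/2}\,\Psi(\varepsilon\tau^{-(d+1)/2})\,d\tau=\infty.
\end{equation}

(i) Take $f=\Psi(|z|)$, and fix $\tau_0<T$ with
$B_{2\sqrt{\tau_0}}\subset D$. Let $\alpha_j=c_02^{-j}/j$. By (\ref{eq:div})
there are $\tau_j\in(0,\tau_0)$, $j\ge1$, such that
\[
\int_{\tau_j}^{\tau_0}|B_{\sqrt\tau}|\,
\Psi(2c_{\alpha_j}j\tau^{-(d+1)/2})\,d\tau>j.
\]
Let $\varphi=\sum_{j\ge1}2^{-j}\varphi_j$, where $\varphi_j$ is a probability
density on $B_{\sqrt{\tau_j}}$.

Suppose that $(u,\nu)$ is a solution. The function
$G(f_u+\delta_T\otimes\varphi)$ is nonnegative, hence admissible, so $\nu=0$
by (c). Choose $j\ge1+\|f_u\|$. For $\tau\in(\tau_j,\tau_0)$ we have
$\int u(T-\tau,\cdot)\le j$ and, by (\ref{eq:lower}),
$\int_{B_{\sqrt\tau}}u(T-\tau,\cdot)\ge\alpha_jj$. Lemma \ref{lm:grad} and
Jensen's inequality give, for a.e.\ such $\tau$,
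\[
\int_D\Psi(|\nabla u(T-\tau,x)|)\,dx
\ge|B_{\sqrt\tau}|\,\Psi(2c_{\alpha_j}j\tau^{-(d+1)/2}).
\]
Hence $\|f_u\|>j$, a contradiction.

(ii) Let $\alpha=c_0/2$, $K=K_\alpha$ and $U_\tau=B_{K\sqrt\tau}$. Let $M$
solve, for $\tau\le1$,
\[
M'(\tau)=|U_\tau|\,\Psi(r(\tau)),\qquad
r(\tau)=c_\alpha M(\tau)\tau^{-(d+1)/2},\qquad M(1)=1.
\]
Since $0\le\tau M'\le CM^{q_*}$, the solution exists on $(0,1]$ and takes
values in $(0,1]$. By (\ref{eq:div}), $M(0+)=0$. Hence $\tau M'/M\to0$ as
$\tau\to0$. So we can choose $\tau_0<T\wedge1$ such that
$U_{\tau_0}\subset D$ and $M(\tau/K^2)\ge M(\tau)/2$ for $\tau<\tau_0$.

Let $\mathcal K$ be the set of nonnegative $\sigma\in L^1$ that vanish
outside $\{(T-\tau,x):0<\tau<\tau_0,\ x\in U_\tau\}$ and satisfy
$\int\sigma(T-\tau,x)\,dx=M'(\tau)$ for a.e.\ $\tau<\tau_0$. It is nonempty,
bounded, closed and convex. Let $\sigma\in\mathcal K$ and $u=G\sigma$. For
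$\tau<\tau_0$ we have $\int u(T-\tau,\cdot)\le M(\tau)$. Applying
(\ref{eq:lower}) to the part of $\sigma$ in $\{t>T-\tau/K^2\}$, we get
\[
\int_{B_{\sqrt\tau}}u(T-\tau,\cdot)\ge c_0M(\tau/K^2)\ge\alpha M(\tau).
\]
By Lemma \ref{lm:grad}, the mean of $|\nabla u(T-\tau,\cdot)|$ over $U_\tau$
is at least $2r(\tau)$. Therefore
\[
\phi_\tau=\ind_{U_\tau}\big(|\nabla u(T-\tau,\cdot)|-r(\tau)\big)^+
\quad\mbox{satisfies}\quad\int\phi_\tau\ge r(\tau)|U_\tau|>0.
\]
Define $S\sigma\in\mathcal K$ by
$S\sigma(T-\tau,\cdot)=M'(\tau)\phi_\tau/\int\phi_\tau$ for $\tau<\tau_0$.
Since $\Psi(s)/s$ is nondecreasing,
\begin{equation}\label{eq:sub}
S\sigma(T-\tau,\cdot)\le\frac{\Psi(r(\tau))}{r(\tau)}\,\phi_\tau
\le\Psi(|\nabla u(T-\tau,\cdot)|).
\end{equation}

By Lemma \ref{lm:est}(ii), every sequence in $\mathcal K$ has a subsequence
$\sigma_n$ such that $\nabla G\sigma_n(t,\cdot)$ converges in $L^1(D)$ for
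a.e.\ $t$. Then $S\sigma_n(T-\tau,\cdot)$ converges in $L^1(D)$ and has norm
$M'(\tau)$. By dominated convergence, $S\sigma_n$ converges in $L^1$, and the
limit is $S\sigma$ if $\sigma_n\to\sigma$. So $S$ is compact and continuous,
and by Schauder's theorem it has a fixed point $\sigma$. Note that
$\|\sigma\|=M(\tau_0)>0$.

Let $u=G\sigma$. By (\ref{eq:sub}), $\sigma=\vartheta\Psi(|\nabla u|)$ for a
measurable $\vartheta:D_T\to[0,1]$. For $f=\vartheta(t,x)\Psi(|z|)$, both
$(0,0)$ and $(u,0)$ are solutions.
\end{proof}

\begin{uw}
The space $L^{d+2,1}$ in (H2) cannot be replaced by $L^{d+2}$. Carry out the
last construction with $\Psi(r)=r^{q_*}/q_*$, and put $b=\sigma/|\nabla u|$
on $\{\sigma>0\}$ and $b=0$ elsewhere. By (\ref{eq:sub}),
\[
\int b^{d+2}\le\int_0^{\tau_0}|U_\tau|\,r(\tau)^{q_*}\,d\tau
=q_*M(\tau_0)<\infty,
\]
while $0$ and $u$ both solve the problem with $f=b(t,x)|z|$.
\end{uw}

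\begin{wn}
Fix $D$, $T$, $A_t$ and a nondecreasing $\ell\ge0$. Consider all problems
$\OP(f,\mu,h_1,h_2)$ in which $f$ satisfies {\rm(H1)--(H3)}, $\mu\in\MM$ and
$\Ad(h_1,h_2)\ne\emptyset$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Condition {\rm(\ref{eq:dini})} holds.
\item[\rm(ii)] Each of these problems has a solution.
\item[\rm(iii)] Each of these problems has at most one solution.
\end{enumerate}
The same is true if only problems satisfying {\rm(S)} are considered.
\end{wn}

\begin{proof}
Combine Theorems \ref{tw:main} and \ref{tw:sharp}. The examples in the latter
satisfy (S).
\end{proof}

\end{document}
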